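# Twisted quotients of Real ring spectra via complex reflections

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Basu and Das realizes quotients $R/(u_0,\dots,u_{n-1})$ of an even, cofree $C_2$-commutative ring spectrum as Thom spectra of $\sigma$-loop maps on $U(n)$. We give a short proof using Schubert cells, the projective bundle theorem and complex reflections. The proof does not need cofreeness, and it repairs a step of the original argument. We also give a short direct proof of their formula $\mathrm{THR}^{K\mathbb R}(K\mathbb R/2)\simeq K\mathbb R/2^\infty$, valid for every twisted algebra structure.

## 1. Introduction

Let $\sigma$ be the sign representation of $C_2$, and let $\rho=1+\sigma$. Give $U(n)$ the transpose action, and give $BU(n)=\mathrm{Gr}_n(\mathbb C^\infty)$ the conjugation action. A *twisted $R$-algebra* is an $\mathbb E_\sigma$-algebra in $R$-modules.

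**Theorem 1.** *Let $R$ be a $C_2$-commutative ring spectrum with $\pi^{C_2}_{k\rho-1}R=0$ for all $k\ge1$. Let $u_i\in\pi^{C_2}_{i\rho}R$ for $0\le i<n$, with $1+u_0$ a unit. Then there is a based $C_2$-map $g:BU(n)\to B^\rho GL_1R$ such that the Thom spectrum of*
$$\Omega^\sigma g:\ U(n)\simeq\Omega^\sigma BU(n)\longrightarrow BGL_1R$$
*is equivalent to $R/(u_0,\dots,u_{n-1})$ as an $R$-module. In particular, this quotient is a twisted $R$-algebra.*

This contains the main theorem of Basu and Das [BD, Theorem A], which assumes that $R$ is even and cofree. For cofree $R$, it makes no difference whether the unit condition is imposed equivariantly or on the underlying spectrum.

**Theorem 2.** *For every twisted $K\mathbb R$-algebra structure on $K\mathbb R/2$, there is an equivalence of $K\mathbb R$-modules*
$$\mathrm{THR}^{K\mathbb R}(K\mathbb R/2)\simeq K\mathbb R/2^\infty .$$
*Its group $\pi^{C_2}_{k\rho+l}$ is $\mathbb Z/2^\infty$ for $l\equiv0,4 \pmod 8$, is $\mathbb Z/2$ for $l\equiv2,3\pmod 8$, and is zero otherwise.*

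This contains their main computation [BD, Theorem C], which treats the structures arising as Thom spectra.

### Previous work

Basu, Sagave and Schlichtkrull [BSS] realized nonequivariant quotients as Thom spectra over $SU(n)$. Hahn and Shi [HS] constructed twisted quotients of periodic Real bordism. Quinn and Zhu [QZ2] treated quotients of $MU_{\mathbb R}$, using structured polynomial algebras and lifts of $\mathbb E_2$-maps to $\mathbb E_\rho$-maps. They realized these quotients as Thom spectra over a form of $SU$.

The only earlier argument I know for the statement about $U(n)$ is that of [BD]. It deloops $U(n)$ by stratifying the symmetric unitary matrices. It constructs $g$ using the slice tower and Bredon cohomology. It then identifies the Thom spectrum by reducing to [BSS], using cofreeness and the Tate square.

### What is new

Our proof of Theorem 1 uses none of these tools. We keep the idea of extending a map over $BU(n)$ from [BSS, BD]. The reflection map we use is classical [SE, Chapter IV]. The new observations are these:

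- The reflection map $S^1\times\mathbb{CP}^m\times U(m)\to U(m+1)$ is equivariant if $\mathbb{CP}^m\times U(m)$ is regarded as a suitable Real projective bundle. It exhibits each Thom spectrum as the quotient of the previous one by a characteristic class (Lemma 4).
- The same reflection formula shows that this class can be chosen freely (Lemma 5).

The choice matters. Section 4 shows that the cofibre sequence asserted for arbitrary extensions in [BD, Proposition 4.22] can fail.

The proof of Theorem 2 is independent of the rest of the paper. It needs neither the free loop space formula nor the splitting of $gl_1K\mathbb R$ [BD, Theorems B and D], and we do not reprove those results.

## 2. Conventions and standard facts

Spaces, maps and cohomology classes are $C_2$-equivariant unless called *underlying*. The circle $S^1=U(1)$ has trivial action. We often omit pullbacks along projections from the notation.

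A *Real structure* on a Hermitian bundle over $Z$ is an antiunitary involution covering the involution $\tau$ of $Z$ [At]. The space $BU(n)$ classifies Real bundles, so a cohomology class $g$ on it is a characteristic class $W\mapsto g(W)$.

Put $E=gl_1R$, a connective $C_2$-spectrum. Thus
$$E^0(Z)=R^0(Z)^\times,\qquad E^1(Z)=[Z,BGL_1R],\qquad E^\rho(Z)=[Z,B^\rho GL_1R].$$
We write $E$-cohomology additively. Polynomial expressions for units are taken in $R$-cohomology.

**(T) Thom spectra.** A map $f:Z\to BGL_1R$ has a Thom $R$-module $Z^f$, on which $R^\star(Z)$ acts by cap products. The construction preserves homotopy colimits and sends $\sigma$-loop maps to twisted $R$-algebras [HHKWZ, QZ1].

**(S) Schubert cells.** The space $BU(m+1)$ is obtained from $BU(m)$ by attaching discs $D(k\rho)$ with $k\geq1$. The same then holds for the Thom spaces of the universal rank $m+1$ bundle over these two spaces.

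*Classes in $E^\rho$ extend over such discs.* Indeed, the obstruction lies in $\pi^{C_2}_{(k-1)\rho-1}E$. For $k=1$ this group vanishes by connectivity. For $k\ge2$ it injects into $\pi^{C_2}_{(k-1)\rho-1}R=0$, since $GL_1R$ is a union of components of $\Omega^\infty R$.

**(P) Projective bundles.** In the same way, the generator of $\tilde R^\rho(\mathbb{CP}^1)$ extends to a Real orientation $x\in\tilde R^\rho(\mathbb{CP}^\infty)$. Let $W$ be a Real bundle of rank $n$ over $Z$. Let $\pi:P(W)\to Z$ be its projective bundle, with tautological line $L$, and write $x=x(L)$.

*Then $R^\star(P(W))$ is free over $R^\star(Z)$ on $1,x,\dots,x^{n-1}$. For any $f:Z\to BGL_1R$, the maps $\pi_*(x^i\cap-)$ give an equivalence*
$$P(W)^f\simeq\bigoplus_{i=0}^{n-1}\Sigma^{i\rho}Z^f .$$
When $Z$ is an orbit, these are the standard calculation of $R^\star(\mathbb{CP}^{n-1})$ [HK, §2] and its dual. The general case follows by passing to homotopy colimits in $Z$.

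## 3. Proof of Theorem 1

### 3.1. Loops and Real structures

Write $S^\sigma=[-1,1]/(-1\sim1)$, based at $1$. Two Real structures $c,c'$ on one bundle $W$ over $Z$ define a Real bundle $[c,c']$ over $S^\sigma\times Z$, as follows. Take $W$ over $[0,1]\times Z$ and $\tau^*\overline W$ over the other half. Glue them by $c$ at the base point and by $c'$ at $0$.

For $W$ of rank $n$ and $g\in\tilde E^\rho(BU(n))$, define $d(c,c')\in E^1(Z)$ by
$$g([c,c'])=g(W,c)+\Sigma^\sigma d(c,c').$$

The Real structures on $Z\times\mathbb C^n$ have the form $c_A(z,v)=(\tau z,\overline{A(z)v})$ with $A(z)$ unitary. The condition $c_A^2=1$ says exactly that $A(\tau z)=A(z)^T$, that is, that $A:Z\to U(n)$ is equivariant.

**Lemma 3.**

*(a) The assignment $A\mapsto[c_1,c_A]$ gives an equivalence $U(n)\simeq\Omega^\sigma BU(n)$, under which $\Omega^\sigma g=d(c_1,c_A)$.*

*(b) For any three Real structures on $W$, we have $d(c,c'')=d(c,c')+d(c',c'')$.*

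*Proof.* (a) Maps $Z\to\Omega^\sigma BU(n)$ classify Real bundles on $S^\sigma\times Z$ trivialized over $1\times Z$. The underlying trivialization extends over $[0,1]\times Z$, uniquely up to homotopy. The only remaining datum is a Real structure $c_A$ over $0\times Z$. This gives a natural bijection $[Z,U(n)]\cong[Z,\Omega^\sigma BU(n)]$. The formula for $\Omega^\sigma g$ is then the definition of $d$.

(b) Identify $\pm\frac12$ in $S^\sigma$ to obtain a figure eight $\Theta$. Gluing by $c,c',c''$ at $1,\frac12,0$ gives a Real bundle on $\Theta\times Z$. It restricts to $[c,c']$ and $[c',c'']$ over the two loops. These restrictions determine its class under $g$, which is therefore
$$g(W,c)+q_1^*\Sigma^\sigma d(c,c')+q_2^*\Sigma^\sigma d(c',c'').$$
Here $q_i:\Theta\to S^\sigma$ retracts onto the $i$th loop by collapsing the other. Now pull back along $S^\sigma\to\Theta$. The bundle becomes $[c,c'']$, and each $q_i$ becomes homotopic to the identity. ∎

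The inverse of the equivalence in (a) is holonomy, so concatenation of loops corresponds to matrix multiplication.

### 3.2. Reflections

Let $L$ be a line in a Hermitian space, with orthogonal projection $p_L$. For $w\in\mathbb C$ put
$$r(w,L)=1+(w-1)p_L .$$
Fix a unit vector $e$. Then $r(w,L)e=e$ exactly when $w=1$ or $L\perp e$. We need one further fact.

**(R)** *Every $y\ne e$ with $|y|\le1$ equals $r(w,L)e$ for exactly one pair $(w,L)$. This pair has $|w|\le 1$, with equality exactly when $|y|=1$.*

Indeed, $L$ must be the line through $y-e$. This line is not orthogonal to $e$, since $\mathrm{Re}\langle y,e\rangle<1$. So $w$ exists and is unique. The last assertion follows from
$$|r(w,L)e|^2=1-(1-|w|^2)\,|p_Le|^2 .$$

The line bundle $[c_1,c_z]$, for $z\in S^1$, descends to a bundle $H$ of degree $\pm1$ on $S^\rho=S^\sigma\wedge S^1$. By Lemma 3(a), Real line bundles on this sphere are classified by degree. We may therefore identify $S^\rho$ with the Riemann sphere $D\cup D'$ so that $H$ has clutching function $w\in\partial D$, from $D'$ to $D$. Here $D\subset\mathbb C$ is the unit disc with the conjugation action.

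For a Real bundle $(W,c)$ of rank $n$, put $\widehat W=(H\otimes L)\oplus L^\perp$ over $S^\rho\times P(W)$. Define a unit $\varphi_g(W)\in E^0(P(W))$ by
$$g(\widehat W)=g(W)+\Sigma^\rho\varphi_g(W).$$
It is natural in $W$ and additive in $g$.

Over $S^1\times P(W)$, the composite $c\circ r(z,L)$ is a second Real structure on $W$. Looking at $L$ and $L^\perp$ separately shows that $[c,c\circ r]$ is the pullback of $\widehat W$. Hence
$$d(c,c\circ r)=\Sigma\varphi_g(W).\tag{1}$$

### 3.3. Passing from $U(m)$ to $U(m+1)$

Let $V$ be the universal bundle over $BU(m)$. Put $W=V\oplus\mathbb C$, with unit section $e=(0,1)$.

**Lemma 4.** *Let $g\in\tilde E^\rho(BU(m+1))$, $f=\Omega^\sigma g$, and $X_k=U(k)^f$ for $k=m,m+1$. Using (P), write*
$$\varphi_g(W)=1+a_0+a_1x+\dots+a_mx^m,\qquad a_i\in R^{-i\rho}(BU(m)).$$
*Then $X_{m+1}$ is the cofibre of $a_m\cap-:\Sigma^{m\rho}X_m\to X_m$, where $a_m$ is evaluated on the Real bundle $(\mathbb C^m,c_A)$ over $U(m)$.*

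*Proof.* Pull $V$ back to $(\mathbb C^m,c_A)$ over $U(m)$. Over this base, put $P=P(W)$, $P'=P(V)$ and $\varphi=\varphi_g(W)$. Define
$$\mu:S^1\times P\to U(m+1),\qquad \mu(z,A,L)=A\,r(z,L).$$
This map is equivariant, because $c_\mu=c_A\circ r$ is a Real structure. Lemma 3 and (1) give
$$\mu^*f=d(c_1,c_A)+d(c_A,c_A\circ r)=\pi^*f+\Sigma\varphi.\tag{2}$$

Form $T$ by gluing $S^1\times P$ to $U(m)$ along $\pi:1\times P\to U(m)$. Define $T'\subset T$ in the same way from $P'$. Then $\mu$ induces a relative homeomorphism
$$(T,T')\longrightarrow(U(m+1),U(m)).$$
To see this, let $C\notin U(m)$. By (R), the equation $C^{-1}e=r(\bar z,L)e$ has a unique solution $(z,L)$. The matrix $A=C\,r(z,L)^{-1}$ then fixes $e$, so it lies in $U(m)$.

The space $T$ is the homotopy coequalizer of two copies of $\pi:P\to U(m)$, and $E^1(T)=E^1(U(m))\oplus E^0(P)$. By (2), the class $\mu^*f$ has components $(f,\varphi)$. So its Thom spectrum $T^f$ is the homotopy coequalizer of $\pi_*$ and $\pi_*(\varphi\cap-)$. Equivalently, it is the cofibre of
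$$\theta=\pi_*\big((\varphi-1)\cap-\big):P^f\longrightarrow X_m .$$
The same description holds compatibly for $T'$. Hence
$$X_{m+1}/X_m\simeq T^f/T'^f\simeq\Sigma\big(P^f/P'^f\big).$$

By (P), we have $P^f\simeq\bigoplus_{i\le m}\Sigma^{i\rho}X_m$, and $\theta$ has components $a_i\cap-$. Let $j:\Sigma^{m\rho}X_m\to P^f$ be the inclusion of the last summand. By (P) for $P'$, the projection $P'^f\to\bigoplus_{i<m}\Sigma^{i\rho}X_m$ is an equivalence. Therefore $j$ induces an equivalence $\Sigma^{m\rho}X_m\simeq P^f/P'^f$.

Since $\theta j=a_m\cap-$, we obtain a map
$$\operatorname{cofib}(a_m\cap-)\longrightarrow T^f\longrightarrow X_{m+1}.$$
It is the identity on $X_m$ and an equivalence on the quotients by $X_m$. So it is an equivalence. ∎

**Lemma 5.** *Let $g\in\tilde E^\rho(BU(m))$. Every unit $\psi\in E^0(P(W))$ that restricts to $\varphi_g(V)$ on $P(V)$ equals $\varphi_{g'}(W)$ for some extension $g'$ of $g$ to $BU(m+1)$.*

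*Proof.* Put $P=P(W)$ and $P'=P(V)$, now over $BU(m)$. By (S), choose any extension $\tilde g$ of $g$. The difference $\psi-\varphi_{\tilde g}(W)$ in $E^0(P)$ vanishes on $P'$. It therefore comes from a class $\delta\in E^0(P,P')$.

Consider the equivariant map to the disc bundle
$$\kappa:D\times P\to D(W),\qquad\kappa(w,L)=r(w,L)e .$$
By (R), it induces a homeomorphism from $(D/\partial D)\wedge(P/P')$ to the Thom space of $W$. So $\Sigma^\rho\delta$ is a class on that Thom space. By (S), it extends to the Thom space of the universal bundle over $BU(m+1)$. Let $h\in E^\rho(BU(m+1))$ be the pullback of this extension along the zero section.

To evaluate $h$ on a bundle, we may replace the zero section by any section of its disc bundle. Using $e$ gives $h(W)=0$, so $\tilde g+h$ still extends $g$.

The bundle $\widehat W$ consists of copies of $W$ over $D'\times P$ and $D\times P$, clutched by $r(w,L)$. It thus has a section equal to $e$ over $D'\times P$ and to $\kappa$ over $D\times P$. Using this section shows that $h(\widehat W)$ is the pullback of $\Sigma^\rho\delta$. Hence $\varphi_{\tilde g+h}(W)=\psi$. ∎

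### 3.4. The induction

Start with $g=0$ on the point $BU(0)$, whose Thom spectrum is $X_0=R$. Suppose that $m<n$ and that $g$ has been chosen on $BU(m)$, with $X_m\simeq R/(u_0,\dots,u_{m-1})$.

By (P), we have $\varphi_g(V)=1+q(x)$ for a polynomial $q$ of degree less than $m$ over $R^\star(BU(m))$. Also by (P), there is a homogeneous monic polynomial $p$ of degree $m$ with $p(x)=0$ on $P(V)$. Set
$$\psi=1+q(x)+u_m\,p(x)\in R^0(P(W)).$$
This class restricts to $\varphi_g(V)$, and it is a unit. For $m=0$ it equals $1+u_0$. For $m>0$ it is a unit on $P(V)$, which meets every component of $P(W)$ and of $P(W)^{C_2}$.

Lemma 5 gives an extension $g'$ with $\varphi_{g'}(W)=\psi$. The coefficient of $x^m$ in $\psi-1$ is the constant $u_m$. Lemma 4 therefore gives
$$X_{m+1}\simeq X_m/u_m\simeq R/(u_0,\dots,u_m).$$
This completes the induction, and (T) supplies the twisted algebra structure. Theorem 1 is proved. ∎

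## 4. The extension must be chosen

This example is not needed for either theorem. Take $R=K\mathbb R$, with Bott class $\beta\in\pi_\rho^{C_2}K\mathbb R$, and take $g=0$ on $BU(1)$. By Lemma 5 there is an extension $g'$ to $BU(2)$ with
$$\varphi_{g'}(V\oplus\mathbb C)=1+\beta\,([V]-1)\,(x-x(V)).$$
This unit equals $1$ over the base point of $BU(1)$. So the classes that [BD] associates to $\Omega^\sigma g'$ are $u_0=u_1=0$.

However, $(\mathbb C,c_z)$ over $U(1)$ is the complexified Möbius bundle, whose reduced class is $\eta\in\widetilde{KO}{}^0(S^1)$. By Lemma 4 and Bott periodicity, $X_2$ is the cofibre of a self-map of $K\mathbb R\wedge S^1_+$. The only nonzero component of this map is $\eta$, from the top cell to the bottom cell. Thus
$$X_2\simeq K\mathbb R\wedge(C\eta\vee S^1\vee S^1),\qquad K\mathbb R/(0,0)\simeq K\mathbb R\wedge(S^0\vee S^2\vee S^1\vee S^1).$$
Their groups $\pi_1^{C_2}$ are $\mathbb Z^2$ and $\mathbb Z/2\oplus\mathbb Z^2$, so they are not equivalent.

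The proof of [BD, Proposition 4.22] observes that $u_m$ vanishes in the homotopy of $X_{m+1}$. It infers that $u_m$ annihilates the map $X_m\to X_{m+1}$. Nonequivariantly this follows from the product on $X_{m+1}$, but the product of a twisted algebra is not equivariant for the diagonal action.

## 5. Proof of Theorem 2

Let $A$ be $K\mathbb R/2$ with any twisted algebra structure. The geometric fixed points of $K\mathbb R$ vanish, so all its modules are cofree. We may therefore work with underlying $KU$-modules and their $C_2$-actions. Tensor products below are over $KU$.

In these terms, $Y=\mathrm{THR}^{K\mathbb R}(A)$ is the realization of the cyclic bar construction $[k]\mapsto A^{\otimes(k+1)}$. The involution acts on every factor, reverses the last $k$ factors, and reverses the vertices of $\Delta^k$ [DMPR].

Steps 1 and 2 concern underlying spectra. Their conclusions are known: noncommutativity goes back to Araki and Toda [AT], the equivalence $\lambda$ is due to Baker and Lazarev [BL], and Angeltveit [An] computed the underlying spectrum of $Y$. We include short proofs.

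**Step 1. The product of $A$ is not homotopy commutative.**

Let $M$ be the mod 2 Moore spectrum, and put $h^0(X)=[X,KU\wedge M]$. The product defines a class in $h^0(M\wedge M)$ that is nonzero on the bottom cell. Since the involution of $A$ is an anti-automorphism, conjugation takes this class to that of the opposite product.

Recall that $2\cdot\mathrm{id}_M$ is the composite $M\to S^1\xrightarrow{\eta}S^0\to M$ [AT]. Taking cofibres gives maps
$$M\wedge M\longrightarrow M\cup_\eta e^2\longleftarrow S^0\cup_\eta e^2=\Sigma^{-2}\mathbb{CP}^2 .$$
Both have degree one on the $0$-cell and on the $2$-cell. They induce isomorphisms on $h^0$, because in each complex exactly these two cells contribute, each giving $\mathbb Z/2$.

So $h^0(M\wedge M)\cong\widetilde{KU}{}^0(\mathbb{CP}^2)/2$, compatibly with conjugation. This group has basis $y,y^2$, where $y=L-1$, and
$$\bar y=(1+y)^{-1}-1=y+y^2 .$$
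Conjugation therefore exchanges the two classes that are nonzero on the bottom cell. Hence the product differs from its opposite.

**Step 2. At most two elements of the underlying group $\pi_0Y$ are killed by $2$.**

Put $A^e=A\otimes A^{op}$, and consider
$$\lambda:A^e\to\mathrm{End}_{KU}(A),\qquad\lambda(a\otimes b)(v)=avb .$$
Both sides have $\pi_0=\pi_1=\mathbb Z/2$, and $\lambda(1)=1$. If $t$ generates $\pi_1A^e$, then $A^e$ is the free left $A$-module on $1$ and $t$.

The left $A$-module map $\lambda'(a\otimes b)(v)=abv$ also sends $1$ to $1$. It kills $t$, since it factors through $A$ and $\pi_1A=0$. If $\lambda(t)$ were zero, we would have $\lambda\simeq\lambda'$, and setting $a=1$ would contradict Step 1. Hence $\lambda$ is an equivalence.

Let $A^\vee$ be the $KU$-linear dual of $A$. Then
$$\operatorname{fib}(2:Y\to Y)\simeq (A\otimes_{A^e}A)\otimes A^\vee\simeq A\otimes_{A^e}\mathrm{End}_{KU}(A)\simeq A .$$
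The claim follows because $\pi_0A=\mathbb Z/2$.

**Step 3. The $k$-skeleton $F_k$ of $Y$ is equivariantly $K\mathbb R/2^{k+1}$.**

The unit of $A$ is the nonzero element of $\pi_0^{C_2}A=\mathbb Z/2$, so its cofibre is $\Sigma K\mathbb R$. Let $N$ be $\mathbb R^k$ with the involution that reverses the order of the coordinates.

On $\Delta^k=\{0\le t_1\le\dots\le t_k\le1\}$, the involution is $t_i\mapsto1-t_{k+1-i}$. Thus $\Delta^k/\partial\Delta^k\cong S^{\sigma\otimes N}$. Since $N\oplus(\sigma\otimes N)\cong k\rho$, Bott periodicity gives
$$F_k/F_{k-1}\simeq S^{\sigma\otimes N}\wedge A\otimes(\Sigma K\mathbb R)^{\otimes k}\simeq\Sigma^{k\rho}A\simeq K\mathbb R/2 .$$
These quotients have even underlying homotopy. So the underlying group $\pi_0F_k$ has order $2^{k+1}$ and injects into $\pi_0Y$. By Step 2 it is cyclic.

We have $F_0=K\mathbb R/2$. Suppose that $F_{k-1}\simeq K\mathbb R/2^k$. Since $\pi_{-1}KO=\pi_{-2}KO=0$, this module has $\pi_0^{C_2}=\mathbb Z/2^k$ and $\pi_{-1}^{C_2}=0$. It follows that
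$$[\Sigma^{-1}K\mathbb R/2,\ K\mathbb R/2^k]_{K\mathbb R}\cong\mathbb Z/2 .$$
So there is exactly one nonsplit extension of $K\mathbb R/2$ by $K\mathbb R/2^k$, namely
$$K\mathbb R/2^k\to K\mathbb R/2^{k+1}\to K\mathbb R/2 .$$
The extension $F_{k-1}\to F_k\to K\mathbb R/2$ is nonsplit, because $\pi_0F_k$ is cyclic. It is therefore this one.

Passing to the colimit gives $Y\simeq K\mathbb R/2^\infty$. Finally, $\pi^{C_2}_{k\rho+l}Y\cong\pi_l(KO/2^\infty)$ by Bott periodicity. The stated groups follow from the exact sequence
$$0\to\pi_lKO\otimes\mathbb Z/2^\infty\to\pi_l(KO/2^\infty)\to\mathrm{Tor}(\pi_{l-1}KO,\mathbb Z/2^\infty)\to0 .$$
This proves Theorem 2. ∎

## References

[An] V. Angeltveit, *Topological Hochschild homology and cohomology of $A_\infty$ ring spectra*, Geom. Topol. 12 (2008).

[AT] S. Araki and H. Toda, *Multiplicative structures in mod $q$ cohomology theories I, II*, Osaka J. Math. 2 (1965) and 3 (1966).

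[At] M. F. Atiyah, *K-theory and reality*, Quart. J. Math. Oxford 17 (1966).

[BD] S. Basu and A. Das, *Equivariant twisted $R$-algebras via Thom spectra*, arXiv:2607.02060.

[BL] A. Baker and A. Lazarev, *Topological Hochschild cohomology and generalized Morita equivalence*, Algebr. Geom. Topol. 4 (2004).

[BSS] S. Basu, S. Sagave and C. Schlichtkrull, *Generalized Thom spectra and their topological Hochschild homology*, J. Inst. Math. Jussieu 19 (2020).

[DMPR] E. Dotto, K. Moi, I. Patchkoria and S. P. Reeh, *Real topological Hochschild homology*, J. Eur. Math. Soc. 23 (2021).

[HHKWZ] J. Hahn, A. Horev, I. Klang, D. Wilson and F. Zou, *Equivariant nonabelian Poincaré duality and equivariant factorization homology of Thom spectra*, arXiv:2006.13348.

[HK] P. Hu and I. Kriz, *Real-oriented homotopy theory and an analogue of the Adams–Novikov spectral sequence*, Topology 40 (2001).

[HS] J. Hahn and X. D. Shi, *Real orientations of Lubin–Tate spectra*, Invent. Math. 221 (2020).

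[QZ1] R. Quinn and Q. Zhu, *Multiplicative equivariant Thom spectra & structured Real orientations*, arXiv:2512.15573.

[QZ2] R. Quinn and Q. Zhu, *Structured quotients in Real homotopy theory*, arXiv:2606.25898.

[SE] N. E. Steenrod and D. B. A. Epstein, *Cohomology Operations*, Ann. of Math. Studies 50, Princeton University Press, 1962.
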